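\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\FORK}{\textsc{fork}}
\newcommand{\ORN}{\textsc{or}}
\newcommand{\ANDN}{\textsc{and}}

\title{A Trichotomy for Sorting Signed Permutations\\ by Weighted Rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1995, Hannenhalli and Pevzner showed that a signed permutation can be optimally sorted by reversals in polynomial time.
Chromosomes also undergo transpositions and more complex events, and the resulting sorting problems have since been studied one model at a time.
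Even for weighted reversals and transpositions the complexity was known for only part of the range of weights.
In this article, we determine the complexity of every finite weighted model made of reversals and other \emph{connected} operations, those whose breakpoint graph is a single cycle.
Give the reversal weight $1$.
If some operation with $k$ cuts weighs less than $k-1$, sorting is APX-hard.
Otherwise there is a polynomial time approximation scheme, and the exact problem is NP-hard if a sign-preserving operation with $k$ cuts weighs exactly $k-1$, and polynomial if none does.
The hardness proof also applies to sorting by transpositions, and to sorting one chromosome by $k$-breaks for every $k\ge3$.
\end{abstract}

\section{Introduction}

The comparison of gene orders by counting inversions goes back to Sturtevant and Tan~\cite{ST}.
For signed permutations the problem is now well understood.
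Hannenhalli and Pevzner~\cite{HP} found the first polynomial time algorithm, and a long series of improvements led to the $O(n\log n)$ algorithm of Swenson~\cite{Sw}.

Much less is understood once other events are allowed.
Bafna and Pevzner~\cite{BP} introduced sorting by transpositions, for which Elias and Hartman~\cite{EH} reached the approximation ratio $1.375$.
Bulteau, Fertin, and Rusu~\cite{BFR} proved this problem NP-hard, and asked whether it has a polynomial time approximation scheme (PTAS).
Reversals and transpositions have been combined with each other, and with the remaining events that make three cuts, the transreversals and the revrev~\cite{GPS,LX,HS}.
Alekseyev and Pevzner~\cite{AP} studied events with any number $k$ of cuts.
They computed the $k$-break distance in polynomial time, for genomes that may split into many circular chromosomes.

Since different events are not equally frequent, they are usually given weights~\cite{BKS}.
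Say that a reversal weighs $1$ and an event with three cuts weighs $w$.
Eriksen~\cite{Er} gave a PTAS for $w=2$, and Bader and Ohlebusch~\cite{BO} gave a $1.5$-approximation for $1\le w\le2$.
Oliveira, Brito, Dias, and Dias~\cite{OBDD} proved that sorting by reversals and transpositions is NP-hard for $w\le1.5$, and Alexandrino, Oliveira, Dias, and Dias~\cite{AODD} extended this to transreversals and revrevs.
To our knowledge, the complexity has remained open for $1.5<w<3$, and no model with three-cut events was known to exclude a PTAS on signed permutations.

\bigskip
Behind these results lies a general question: which models share the tractability of sorting by reversals?
We answer it for all weights, and for connected operations with any number of cuts.

\subsection{Basic definitions and notation}

A \emph{chromosome} is a signed permutation $\pi$ of the genes $1,\dots,n$, written between the caps $0$ and $n+1$.
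It is \emph{positive} if all of its signs are.
Each gene has two \emph{extremities}, a start and an end.
We regard the caps as the two halves of a single gene $0$, which closes the chromosome into a circle.
Two neighboring extremities form a \emph{junction}, and are its left and right \emph{sides}.
The junctions of the identity are the \emph{target} junctions, and any other junction is a \emph{breakpoint}.

The \emph{breakpoint graph} of $\pi$ has the extremities as vertices, and has an edge for each junction of $\pi$ and each target junction.
It is a union of alternating cycles.
The \emph{length} of a cycle is the number of junctions of $\pi$ on it.
The \emph{rank} $r(\pi)$ is $n+1$ minus the number of cycles, so only the identity has rank zero.

An \emph{operation} with $k\ge2$ cuts is a signed permutation $\rho$ of $k-1$ elements, all of whose junctions are breakpoints.
A \emph{$\rho$-move} cuts any $k$ junctions of a chromosome, and reorders and reorients the $k-1$ blocks between them according to $\rho$.
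The only operation with two cuts is the reversal $(-1)$.
Those with three cuts are the transposition $(2~1)$, the transreversals $(-2~1)$ and $(2~{-1})$, and the revrev $(-1~{-2})$.
An operation is \emph{connected} if its breakpoint graph is a single cycle, that is, if $r(\rho)=k-1$.
Every operation with at most three cuts is connected.

A \emph{model} is a finite set of operations with positive rational weights $w(\rho)$.
To ensure that sorting is possible, a model must either contain the reversal, or consist of positive operations and contain the transposition.
In the second case the inputs are positive permutations.
Since a chromosome can be read from either end, we also require that the mirror image of each operation be in the model, with the same weight.
The model is fixed, and $K$ denotes the largest number of cuts of its operations.

\begin{center}
\fbox{\parbox{0.93\linewidth}{
\textsc{Sorting by Weighted Rearrangements}\\
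\textbf{Input:} A chromosome $\pi$.\\
\textbf{Output:} A \emph{scenario}, which is a sequence of moves of the model that transforms $\pi$ into the identity.\\
\textbf{Measure:} Minimize the total weight. The minimum is denoted $d(\pi)$.}}
\end{center}

\subsection{Overview}

Our main result is the following classification.

\begin{theorem}\label{thm:main}
Consider a model of connected operations in which the reversal weighs $1$.
Call $w(\rho)-(k-1)$ the \emph{premium} of an operation $\rho$ with $k$ cuts.
\begin{enumerate}
\item If no premium is negative and no positive operation has premium zero, then sorting is solvable in polynomial time.
\item If no premium is negative and some positive operation has premium zero, then sorting is NP-hard and has a PTAS.
\item If some premium is negative, then sorting is APX-hard.
\end{enumerate}
\end{theorem}

By APX-hard we mean that approximation within some constant factor greater than $1$ is NP-hard.
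The third case is an instance of a theorem about arbitrary models.
Call $w(\rho)/r(\rho)$ the \emph{rate} of $\rho$, let $\alpha$ be the smallest rate in the model, and call the operations of rate $\alpha$ \emph{efficient}.

\begin{theorem}\label{thm:hard}
If every efficient operation of a model is connected and has at least three cuts, then sorting is APX-hard, even on positive permutations.
\end{theorem}

\begin{corollary}
\begin{enumerate}
\item Sorting by reversals of weight $1$ and transpositions of weight $w$ is APX-hard for $w<2$, NP-hard with a PTAS for $w=2$, and polynomial for $w>2$.
The same holds if transreversals or revrevs of weight $w$ are added.
\item Sorting by transpositions is APX-hard.
\item For every $k\ge3$, sorting by all operations with at most $k$ cuts, each of weight $1$, is APX-hard.
\end{enumerate}
\end{corollary}

\noindent For the last item, the efficient operations are the connected ones with $k$ cuts, such as $(-1~{-2}~\cdots~{-(k-1)})$.

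Section~\ref{sec:easy} contains the algorithms.
When reversals are efficient, other operations help only inside bad components, and the theory of Hannenhalli and Pevzner survives once each bad component is given a price.
Section~\ref{sec:ties} proves the NP-hardness in the second case of Theorem~\ref{thm:main}.

The rest of the article proves Theorem~\ref{thm:hard}.
We make cycles of the breakpoint graph lock one another, so that the cost of sorting reveals how many locks must be forced.
The main obstacle is that the efficient operation is arbitrary.
It resolves an unlocked cycle only if the junctions of that cycle stand in one particular order and orientation, and arranging this for every cycle would cost as much as forcing every lock.
Section~\ref{sec:batches} shows that a constant number of auxiliary moves can serve an arbitrarily large batch of cycles, provided that they form a certain pattern.
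Section~\ref{sec:reduction} presents the reduction, in which the pattern is always available.

\subsection{Waste}

The \emph{waste} of a $\rho$-move that lowers the rank by $\Delta$ is $w(\rho)-\alpha\Delta$.
For every scenario, then,
\begin{equation}\label{eq:waste}
\text{total weight}=\alpha\,r(\pi)+\text{total waste}.
\end{equation}

\begin{lemma}\label{lem:euler}
A move by a connected operation, whose $k$ cuts lie on $j$ cycles, lowers the rank by at most $k+1-2j$.
\end{lemma}
\begin{proof}
The $2k$ cut extremities carry three perfect matchings: the removed junctions, the created junctions, and the pairs joined by the remaining paths of the breakpoint graph.
The first two form a single cycle.
The third forms $j$ cycles with the first, and some number $j'$ with the second.
Attaching a disc to each of these cycles gives a closed connected surface, so $2k-3k+(1+j+j')\le2$.
The rank is lowered by $j'-j$.
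\end{proof}

The proof uses only the matchings, so it applies to the cycles of an arbitrary operation one after another.
Thus a $\rho$-move lowers the rank by at most $r(\rho)$, and waste is never negative.

A move by a connected operation with $k$ cuts is \emph{splitting} if it lowers the rank by $k-1$.
To \emph{resolve} a cycle is to replace its current junctions by its target junctions.
A cycle is \emph{directed} if each of its target junctions joins a left side to a right side.
All cycles of a positive permutation are directed.

\begin{lemma}\label{lem:split}
The $k$ cuts of a splitting move lie on one cycle.
If this cycle has length $k$, the move resolves it.
If this cycle is directed, the operation is positive.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:euler}.
The cuts leave $k$ paths that become $k$ cycles, so each new junction closes one path.
If the cycle has length $k$, each path is a single target junction.
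If the cycle is directed, each path runs from a left side to a right side, so no block is reversed.
\end{proof}

\section{Hannenhalli and Pevzner's approach, with prices}
\label{sec:easy}

In this section all operations are connected, the reversal weighs $1$, and no premium is negative.
Thus $\alpha=1$.
We follow the formulation by tree covers of Bergeron, Mixtacki, and Stoye~\cite{BMS}, and we borrow from Eriksen~\cite{Er} the idea of treating small components exhaustively.

\subsection{Components and prices}

Place the junctions of $\pi$ on its circle.
Two cycles \emph{cross} if two junctions of one alternate with two junctions of the other.
A \emph{component} is a connected class of cycles under crossing.
Its junctions divide the circle into \emph{gaps}, and every other component lies within one gap.
A component \emph{separates} two others if they lie in different gaps of it.
It is \emph{bad} if it has at least two junctions and all of its cycles are directed.

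\begin{lemma}[\cite{HP,BMS}]\label{lem:hp}
\begin{enumerate}
\item A permutation $\pi$ can be sorted by $r(\pi)$ reversals if it has no bad component, and by $r(\pi)+1$ reversals if it has one.
\item A reversal that cuts two different components merges them, and all components separating them, into one component that is not bad.
Every other component is preserved up to reflection.
\end{enumerate}
\end{lemma}

Contracting each gap of a bad component $B$ to one gene leaves a sorting problem on the junctions of $B$, given by a positive permutation $\pi_B$.
The \emph{price} of $B$ is $p(B)=d(\pi_B)-r(\pi_B)$.
By Lemma~\ref{lem:hp} we have $0\le p(B)\le1$.

\begin{definition}
A \emph{cover} is a set $\mathcal C$ of pairs of distinct components.
It \emph{hits} each component that belongs to a pair or separates a pair.
Its \emph{cost} is $2|\mathcal C|$ plus the prices of the bad components that it does not hit.
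\end{definition}

\begin{theorem}\label{thm:formula}
The distance $d(\pi)$ is equal to $r(\pi)$ plus the minimum cost of a cover.
\end{theorem}
\begin{proof}
Given a cover, take its pairs in turn.
Unless the two members have already been merged, apply a reversal that cuts the two current components containing them.
This wastes at most $2$.
A component that has not been merged keeps the contents of its gaps, so it continues to separate the same pairs.
By Lemma~\ref{lem:hp}, the bad components that remain at the end are therefore not hit by the cover.
Sort each of them by an optimal scenario for $\pi_B$, or by its mirror image.
This wastes $p(B)$, and preserves the other components because the gaps of $B$ move as blocks.
Finish with reversals that waste nothing.

Conversely, consider any scenario.
Label each extremity by its component in $\pi$, and maintain a partition of the components into classes, initially singletons.
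When a move cuts junctions from $j\ge2$ classes, merge these classes, and add to $\mathcal C$ some $j-1$ pairs of components that connect them.
At all times, each cycle lies within one class.
So this move cuts at least $j$ cycles, and by Lemma~\ref{lem:euler} it wastes at least $2(j-1)$.
The merging moves waste at least $2|\mathcal C|$ in total.

Let $B$ be a bad component that $\mathcal C$ does not hit.
Then $B$ is always a class by itself, and every other class lies within one gap of $B$.
So the extremities of a gap, other than the two that belong to $B$, are always joined among themselves.
Since the chromosome is a single circle, the genes of the gap always form one path between these two extremities.
Contract these paths.
The moves that cut junctions of $B$ then form a scenario for $\pi_B$, each acting as its own operation or as the mirror image, and with the same waste.
They waste at least $p(B)$.
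They are not merging moves, and they are different for different $B$, so the total waste is at least the cost of $\mathcal C$.
\end{proof}

It remains to find the prices and the cover.

\begin{lemma}\label{lem:price}
A scenario for $\pi_B$ that wastes less than $1$ consists of splitting moves by positive operations.
If every positive operation has premium at least $\lambda>0$, then $p(B)=1$ whenever $B$ has more than $K/\lambda$ junctions.
\end{lemma}
\begin{proof}
A splitting move wastes its premium, and any other move wastes at least $1$.
Starting from a positive permutation, Lemma~\ref{lem:split} shows that splitting moves use positive operations, and so keep the permutation positive.
Under the hypothesis there are fewer than $1/\lambda$ of these moves, and they must cut every junction of $B$.
\end{proof}

\begin{lemma}\label{lem:cover}
Given prices in $[0,1]$, a cover of minimum cost can be found in polynomial time.
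\end{lemma}
\begin{proof}
The convex hulls of the components are disjoint subsets of the disc.
Form the tree that has a node for each hull and for each remaining region, with an edge when a hull touches a region.
A pair hits exactly the components on the path between its members.
The paths of $j$ pairs lie in a subtree with at most $2j$ leaves.
Conversely, a tree with $\ell\ge2$ leaves is the union of $\lceil\ell/2\rceil$ paths: join leaf $i$ to leaf $i+\lfloor\ell/2\rfloor$ in depth-first order.
We must therefore minimize $2\lceil\ell/2\rceil$ plus the prices outside of a subtree, which is either empty or has $\ell\ge2$ leaves that are all components.
Root the tree, and compute from the bottom up, for each node and each $\ell$, the largest total price of a subtree that has this node on top and $\ell$ leaves.
\end{proof}

\subsection{The algorithm}

\begin{algorithm}[H]
\caption{Sort $\pi$ when no premium is negative, using a constant threshold $L$.}
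\label{alg}
\begin{algorithmic}[0]
\For{each bad component $B$ of $\pi$}
  \If{$B$ has at most $L$ junctions}
    \State find $p(B)$ by trying all sequences of splitting moves on $\pi_B$
  \Else
    \State give $B$ the price $1$ \Comment{attained by reversals}
  \EndIf
\EndFor
\State find a cover of minimum cost \Comment{Lemma~\ref{lem:cover}}
\State merge its pairs, and sort the remaining bad components \Comment{Theorem~\ref{thm:formula}}
\State finish by sorting with reversals \Comment{for example by \cite{Sw}}
\end{algorithmic}
\end{algorithm}

For constant $L$, Algorithm~\ref{alg} runs in polynomial time.
In the first case of Theorem~\ref{thm:main}, choose $\lambda>0$ as in Lemma~\ref{lem:price} and put $L=K/\lambda$.
Then all prices are correct, and the scenario is optimal.
In the second case put $L=2/\varepsilon$.
A component with more than $L$ junctions contributes more than $1/\varepsilon$ to $r(\pi)$, and its price is overestimated by at most $1$.
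The scenario then weighs at most $d(\pi)+\varepsilon r(\pi)\le(1+\varepsilon)d(\pi)$.

\section{Ties}
\label{sec:ties}

We now prove the NP-hardness in the second case of Theorem~\ref{thm:main}.
Let $\rho$ be a positive operation of premium zero with the fewest cuts, say $k$.

Bulteau, Fertin, and Rusu~\cite{BFR} proved that it is NP-hard to decide whether a positive permutation with $b$ breakpoints can be sorted by $b/3$ transpositions.
Each of these transpositions must resolve a cycle of length three, which we call a \emph{triple}.
So the following is NP-hard: given a positive permutation whose cycles have length one or three, decide whether it has a \emph{valid order}, meaning an order for resolving the triples that always leaves a single circle.

Resolving a triple leaves a single circle for exactly one of the two cyclic orders of its junctions.
Name the junctions I, II, III in that cyclic order.
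A valid order is \emph{aligned} if the junctions of each triple read I, II, III from left to right when it is resolved.
Alignment matters because $\rho$ need not have the rotational symmetry of a transposition.

\begin{lemma}\label{lem:align}
An instance can be transformed in polynomial time into one that has an aligned order if the original has a valid order, and has no valid order otherwise.
\end{lemma}
\begin{proof}
Say that there are $t$ triples, and put $N=t^2$.
Treat the old cap as an ordinary gene, and create new junctions by subdividing genes.
Inside one gene place, in this order, junctions $R_1,\dots,R_N$, a new cap, and junctions $L_N,\dots,L_1$.
For each $i\le N$, place a junction $S_i$ just before junction I of triple number $i \bmod t$.
Make $(L_i,S_i,R_i)$ a new triple, named I, II, III, whose resolution removes the arc from $R_i$ to $L_i$ and inserts it at $S_i$.

The arcs of the unresolved new triples are nested, and never contain an original junction or any $S_j$.
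So resolving a new triple always leaves a single circle, and never changes the cyclic order of the original junctions.
It follows that the new target is a chromosome, and that a valid order for the new instance restricts to one for the original.

Conversely, resolve the new triples by increasing $i$.
The cap stays inside all of the remaining arcs, so each new triple is aligned at its turn.
Just after step $i$, junction I of triple $i\bmod t$ is the leftmost original junction, if that triple is still unresolved.
Each round of $t$ steps therefore has a moment at which the next triple of a given valid order is aligned, and we resolve it then.
\end{proof}

Since $\rho$ is not the identity, it inverts the order of some two blocks $i<j$.
For each triple of the transformed instance, insert new genes for the blocks $1,\dots,i-1$ at junction I, for the blocks $i+1,\dots,j-1$ at II, and for the blocks $j+1,\dots,k-1$ at III.
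The three junctions become $k$ junctions, and we give them the target junctions that $\rho$ would create.
They form a cycle of length $k$.
If the new genes are ignored, resolving this cycle is the same as resolving the triple, and the new genes never close into a circle of their own.
We obtain a positive permutation $\pi$, whose cycles have length $1$ or $k$, with the same valid orders.

An aligned order is a scenario of $\rho$-moves with no waste.
Conversely, as in Lemma~\ref{lem:price}, a scenario with no waste consists of splitting moves by positive operations of premium zero.
Each has at least $k$ cuts, so it resolves a cycle by Lemma~\ref{lem:split}, and we have a valid order.
Thus it is NP-hard to decide whether $d(\pi)=r(\pi)$.

\section{Batches of moves}
\label{sec:batches}

From here on the model satisfies the hypothesis of Theorem~\ref{thm:hard}, and $\rho$ is an efficient operation with the fewest cuts, say $k\ge3$.
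Constants in $O(\cdot)$ depend only on the model, and $[m]$ denotes $\{1,\dots,m\}$.

We write a positive chromosome as the cyclic permutation $z$ that maps each gene, including the cap, to its successor.
The \emph{junction of} a gene is the junction that follows it.
A transposition can always remove a breakpoint from an unsorted positive permutation, and three reversals simulate a transposition.
This gives the following bound.

\begin{remark}\label{rem:repair}
If two positive chromosomes differ in the successors of $j$ genes, one can be transformed into the other with weight $O(j)$.
\end{remark}

A \emph{gate} is a tuple $g=(g_1,\dots,g_k)$ of distinct genes other than the cap.
Let $\tau_g$ be the cycle $g_i\mapsto g_{i-1}$, with indices modulo $k$.
To \emph{fire} $g$ in a permutation $c$ of the genes is to replace $c$ by $c\circ\tau_g$, so that $g_i$ receives the former successor of $g_{i-1}$.

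An \emph{$m$-pattern} is a list of $k$ linear orders on $[m]$.
A set of disjoint gates, placed on a line, \emph{contains} the pattern if $m$ of them can be numbered so that
\begin{enumerate}
\item for each $i$, their $i$th genes appear in the $i$th order, and
\item the $k$ intervals spanned by their first genes, their second genes, and so on, are pairwise disjoint.
\end{enumerate}

\subsection{A pattern that can be fired cheaply}

\begin{lemma}\label{lem:batch}
For every $m$ there is an $m$-pattern $P_m$ with the following property.
Suppose that $m$ gates form $P_m$ in a positive chromosome $z$.
Suppose also that each of their genes is followed, before any other of their genes and before the cap, by a designated \emph{spare} gene.
Then $z$ can be transformed, with weight $m\,w(\rho)+O(1)$, into a positive chromosome that agrees with the result of firing the gates, except at the cap and at most $2k^2$ spare genes.
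\end{lemma}
\begin{proof}
Walk around the single cycle formed by the junctions that $\rho$ removes and creates.
This lets us give each cut a \emph{role} in $[k]$, and call its two sides the \emph{exit} and the \emph{entry}, so that $\rho$ joins the exit of role $i$ to the entry of role $i-1$.
A cut points right if its exit is its left side, and points left otherwise.
If $\rho$ is positive we can make all cuts point right.

We obtain the pattern from a process on directed real intervals.
Let $U$ consist of $k$ intervals that point right and are labeled $k,k-1,\dots,1$, and let $\overline U$ be its reflection.
Start from $(U\overline U)^k$, or from $(UU)^k$ if $\rho$ is positive.
The boundaries of these $2k$ copies are \emph{seams}, and the stretch between two consecutive seams is a \emph{track}.
We maintain two properties:
\begin{enumerate}
\item all intervals of a track point the same way, and in that direction their labels start at $k$, decrease by one modulo $k$, and end at $1$;
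\item from left to right, the directions of the tracks are as they were at the start.
\end{enumerate}
In particular, every track contains every label.

In one step we apply a $\rho$-move.
If the $j$th cut of $\rho$ from the left has role $i$, we place it inside an interval labeled $i$, in a track among $2j-1$ and $2j$ that points the same way as this cut.
Each new track is an initial part of an old track, ending with some label $i$, followed by a final part of an old track, beginning with label $i-1$.
So the first property is preserved.
No seam is cut, so each seam still joins track ends of the same kinds as before, and the leftmost track still begins at the left boundary.
So the second property is preserved too, and we can make $m$ steps.

Each step cuts one point of each label.
List the $2k$ original intervals labeled $i$ in any order, and list the points cut in each of them along its direction.
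This is a linear order on the $m$ steps, and we take it as the $i$th order of $P_m$.
It is divided into at most $2k$ consecutive \emph{groups}, one for each original interval that was cut.

Now consider $z$.
Cut it after the cap, and after the spare gene that follows the last gene of each group.
There are at most $2k^2$ blocks between these cuts, each holding exactly one group.
With weight $O(1)$, and using only these cuts, give the blocks the order and the directions of their original intervals.
(Reversals are needed only if $\rho$ is not positive, and then the model has them.)
The junctions of the gates now have the same order and directions as the points of the process, where the exit of the junction of $g_i$ is the end of gene $g_i$.
This remains so after each step, so the $m$ steps can be copied as $\rho$-moves.
Each of them fires one gate.

Finally, signs can change only across the at most $2k^2+1$ auxiliary junctions.
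Reverse the negative stretches between them.
\end{proof}

\subsection{Patterns are hard to avoid}

We use the theorem of Klazar and Marcus~\cite{KM}, which extends that of Marcus and Tardos~\cite{MT}: a $k$-dimensional $0/1$ matrix of side $Q$ that avoids a fixed $k$-dimensional permutation matrix has at most $C_1Q^{k-1}$ ones, where $C_1$ depends on the avoided matrix.

\begin{lemma}\label{lem:avoid}
For every pattern $P$ there is a constant $C_P\ge1$ such that $s$ disjoint gates, whose genes are put in uniformly random order, fail to contain $P$ with probability at most $(C_P\,s^{-1/k})^s$.
\end{lemma}
\begin{proof}
Form a pattern $P'$ from one copy of $P$ for each $f\in[k]^k$, where the $i$th order lists the copies by increasing $f(i)$.
Suppose that some gates satisfy the first condition of containment for $P'$.
For each $i$, the values of $f(i)$ divide their $i$th genes into $k$ consecutive ranges.
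For $j=1,\dots,k$, choose the unused index $i$ whose $j$th range ends earliest, and set $f(i)=j$.
Each chosen range begins after the previous one ends, so the copy $f$ satisfies both conditions for $P$.

Divide the $ks$ positions into $Q=\lfloor s^{1/k}\rfloor$ intervals of size at most $2ks/Q$.
Each gate occupies a cell of $[Q]^k$.
If $P$ is not contained, the occupied cells avoid the permutation matrix of $P'$, so there are at most $C_1Q^{k-1}$ of them.
There are at most $2^{Q^k}\le2^s$ sets of cells.
The number of orders that do not contain $P$ is thus at most
$$2^s\big(C_1Q^{k-1}(2ks/Q)^k\big)^s.$$
Divide by $(ks)!\ge(ks/e)^{ks}$, and use $Q\ge s^{1/k}/2$.
\end{proof}

\section{The reduction}
\label{sec:reduction}

Expressing logic by cycles that wait for one another is an idea of Bulteau, Fertin, and Rusu~\cite{BFR}.
We use it to express a form of target set selection~\cite{Ch}.

\subsection{Networks}

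A \emph{network} is a directed graph without loops.
Each node is either a \FORK, with one incoming and two outgoing arcs, or an \ORN\ or an \ANDN, with two incoming arcs and one outgoing arc.
Some nodes, the \emph{seeds}, are active from the start.
A \FORK\ or an \ORN\ becomes active when one of its predecessors is active, and an \ANDN\ when both are.
A set of seeds is \emph{complete} if it eventually activates every node.

\begin{lemma}\label{lem:network}
Given a graph $H$ with degrees between $1$ and $D$, one can build a network with at most $4D|V(H)|$ nodes, such that dominating sets of $H$ and complete sets of seeds can be converted into each other, in polynomial time, without increasing their size.
\end{lemma}
\begin{proof}
Write $N[v]$ for the closed neighborhood of $v$.
Give each vertex $v$ four binary trees with $\deg v$ nodes each.
The trees $F_v$ and $F'_v$ consist of \FORK\ nodes, and have one output for each vertex of $N[v]$.
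The trees $O_v$ and $A_v$ consist of \ORN\ and \ANDN\ nodes respectively, and have one input for each vertex of $N[v]$.
For $u\in N[v]$, connect $F_v$ to $O_u$ and $F'_u$ to $A_v$.
Also connect $O_v$ to $F'_v$, and $A_v$ to $F_v$.

Seeding the roots of the $F_v$, for $v$ in a dominating set, activates the root of every $O_u$.
This activates all of the trees $F'_u$, then all of the $A_v$, then all of the $F_v$, and then the rest of the $O_u$.

Conversely, given a complete set of seeds, take the vertices that have a seed in one of their trees.
Suppose that $u$ is not dominated.
Consider the nodes of $O_u$ and $F'_u$, together with, for each $v\in N[u]$, the nodes of $F_v$ and the path in $A_v$ from the input for $u$ to the root.
None of these nodes is a seed, and none can be the first of them to become active, a contradiction.
\end{proof}

\subsection{Gates and words}

Each arc of the network receives two gates $a$ and $b$, which \emph{belong} to its tail.
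Each \ANDN\ node receives one more gate $p$, which belongs to it.
All gates are disjoint.
Call their number $G$; at most four belong to any node.

We arrange their genes into \emph{words}.
Each word ends with an additional gene of its own, its \emph{terminal}, written $\dashv$.
An arc has the \emph{relay} word $b_1\,a_3\,b_2\dashv$.
For the word of a node, write $x,y$ for the genes $a_1,a_2$ of an outgoing arc, write $u$ for the gene $b_3$ of an incoming arc, and use primes for a second arc:
$$
\text{\FORK}:\ x\,x'\,u\,y\,y'\dashv\qquad
\text{\ORN}:\ x\,u\,u'\,y\dashv\qquad
\text{\ANDN}:\ x\,p_1\,y\,u\,p_2\,u'\,p_3\dashv
$$
Each remaining gene $g_i$, for $i\ge4$, has the \emph{short} word $g_i\dashv$.

Let $c_\emptyset$ be the permutation that runs cyclically through each word, and let $c_F$ be the result of firing a set $F$ of gates.
A gene \emph{drains} to the first terminal that it reaches under $c_F$, if there is one.
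The genes that drain to a given terminal form a path ending in it, called a \emph{strand}.
A gate not in $F$ is \emph{free} if its genes drain to $k$ different terminals.
Firing a free gate exchanges the final parts of $k$ strands, so all of their genes continue to drain.

\begin{lemma}\label{lem:free}
In $c_\emptyset$, and after all gates are fired, every gene drains to a terminal.
Given a complete set of $\sigma$ seeds, the gates can be fired in an order in which all but $6\sigma$ of them are free at their turn.
\end{lemma}
\begin{proof}
Once the gate $b$ of an arc is fired, the successor of $u=b_3$ is the terminal of its relay, which we denote $\dashv_u$.

The first claim is clear for $c_\emptyset$, so say that all gates are fired.
A cycle with no terminal cannot contain a gene $u$ or $u'$, nor the first gene of a word.
For the other genes, note that $b_2\mapsto a_3\mapsto c_\emptyset(a_2)$ for every arc.
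In a \FORK\ we have $y'\mapsto u$ and $y\mapsto x'$, while $x'$ goes either to a terminal, or through $b'_2$ and $a'_3$ to $\dashv$.
In an \ORN\ we have $y\mapsto u$.
In an \ANDN\ we have $p_3\mapsto u'$ and $p_2\mapsto y\mapsto p_1$, while $p_1$ goes to a terminal.

For the second claim, process the nodes in an order of activation.
At each node fire $p$, if it exists, and then $a$ and $b$ for each outgoing arc, the unprimed arc first.
We disregard the gates that belong to a seed, and the gates $b$ of arcs that enter a seed.
The genes $g_4,\dots,g_k$ of an unfired gate drain to the terminals of their short words, so we need only check the first three genes.

\emph{Gate $p$.}
The genes $p_1,p_2,p_3$ drain to $\dashv_u$, $\dashv_{u'}$, and the terminal of the node.

\emph{Gate $a$.}
The gene $a_3$ drains to the terminal of its own relay.
In a \FORK\ or an \ORN, $a_1$ drains to the terminal of an incoming relay, and $a_2$ to the terminal of the node.
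In an \ANDN, $a_2$ drains to $\dashv_u$, and $a_1$ drains through $p_1$ to the terminal of the word of $p_k$.

\emph{Gate $b$.}
Since $a$ has just been fired, $b_1$ drains to the terminal that we found for $a_2$, and $b_2$ drains to the terminal of its own relay.
The gene $b_3$ lies in the word of the head of the arc.
If the head has not been processed, $b_3$ drains to the terminal of the head, or to that of its other incoming relay.
Otherwise the head is an \ORN\ whose other incoming arc has been fired, and $b_3$ drains to the terminal of that relay, by $u\mapsto u'$ or by $u'\mapsto y\mapsto u$.

In each case the three terminals are different.
\end{proof}

The next lemma makes the reduction deterministic, since it lets the same few permutations be reused throughout the network.

\begin{lemma}\label{lem:local}
For every $F$, each cycle of $c_F$ is contained in the words of one node and its incident arcs, including their short words.
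\end{lemma}
\begin{proof}
Let the \emph{region} of a node consist of its word, the relays of its outgoing arcs, and the short words of its gate $p$, of the gates $a$ of its outgoing arcs, and of the gates $b$ of its incoming arcs.
The regions are invariant under $c_\emptyset$, and each gate $a$ or $p$ lies within one region.
When a gate $b$ is fired, move $b_1$ and the terminal of its relay from the region of the tail to the region of the head.
Now $b_2$ is followed by $a_3$ in the former, while the other genes of $b$ and their successors lie in the latter.
So the regions remain invariant.
\end{proof}

\subsection{Copies}

Attach the words of each arc to its tail.
Color the words so that two words attached to nodes at undirected distance at most three have different colors.
Since all degrees are bounded, a greedy coloring uses $q=O(1)$ colors.

For a gate $g\notin F$, let $W(F,g)$ be the union of the cycles of $c_F$ that meet $g$.
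It is invariant both before and after firing $g$.
By Lemma~\ref{lem:local} it has $O(1)$ genes, and its terminals have different colors.
The \emph{situation} of $(F,g)$ consists of this set, the restriction of $c_F$ to it, its colored terminals, and $g$.
Up to isomorphism there are $O(1)$ situations, over all networks.

Given an integer $M$ and permutations $\varphi_1,\dots,\varphi_q$ of $[M]$, take $M$ copies $(v,i)$ of each gene, and define
$$
C_F(v,i)=\begin{cases}
(c_F(v),\varphi_j(i)) & \text{if $v$ is a terminal of color $j$,}\\
(c_F(v),i) & \text{otherwise.}
\end{cases}
$$
Each gate now has $M$ copies, and each strand lies within one copy.
For $S\subseteq[M]$, let $C_{F,g,S}$ be the permutation of $W(F,g)\times[M]$ obtained from $C_F$ by firing the copies of $g$ that have their index in $S$.
A linear order of its strands has a \emph{defect} at each strand that is not immediately followed by its successor under $C_{F,g,S}$.

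Fix $0<\delta<1$, and put $\beta=\delta/(2k)$ and $m=\lceil4k^2/\beta\rceil$.

\begin{lemma}\label{lem:mix}
There are $M\ge1/\beta$ and $\varphi_1,\dots,\varphi_q$, depending only on the model and on $\delta$, such that the following hold whenever $g$ is free in $c_F$.
\begin{enumerate}
\item Both $C_{F,g,\emptyset}$ and $C_{F,g,[M]}$ have at most $\beta M/2$ cycles.
\item If $|S|\le(1-\delta)M$, then in every order of the strands of $C_{F,g,S}$ with at most $\beta M$ defects, the unfired copies of $g$ contain $P_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the $\varphi_j$ independently and uniformly.
It suffices to show that, for one situation, each claim fails with probability tending to zero as $M$ grows.
Say that the situation has $T$ terminals.

Since $g$ is free, each cycle in $W(F,g)$, before or after firing, passes through at least one terminal.
The colors on it are different, so the product of the $\varphi_j$ along it is uniform, and has at most $1+\ln M$ cycles in expectation.
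The first claim follows from Markov's inequality.

For the second claim we count the failing choices of the $T$ relevant permutations.
The $TM$ strands depend on $S$, but not on the $\varphi_j$.
The genes of the $s\ge\delta M$ unfired copies of $g$ all lie on different strands, so a uniform order of the strands puts them in uniform order.
By Lemma~\ref{lem:avoid} with $P=P_m$, at most $(TM)!\,C_P^M(\delta M)^{-\delta M/k}$ orders fail to contain $P_m$.
The $T$ permutations are determined by $S$, the order, the set of defects, and the index of the true successor at each defect.
So the number of failing choices is at most
$$
2^M\cdot(TM)!\,C_P^M(\delta M)^{-\delta M/k}\cdot2^{TM}\cdot M^{\beta M}.
$$
Since $(TM)!\le T^{TM}(M!)^T$, the probability of failure is at most $A^MM^{-\beta M}$, where $A$ does not depend on $M$.
\end{proof}

Fix these constants.
To turn $C_F$ into a chromosome, add the cap as a fixed point, and order the genes with the cap first and the terminals next.
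Let $v_0<\dots<v_j$ be the smallest genes of the cycles of $C_F$.
Define $z_F(v_i)=C_F(v_{i+1})$, with indices modulo $j+1$, and let $z_F$ agree with $C_F$ elsewhere.
This joins the cycles into one positive chromosome.

Our instance is to transform $z_\emptyset$ into $z_{\mathrm{all}}$, where all gates are fired.
After renaming the genes, it is a positive permutation $\pi$.
By Lemma~\ref{lem:free}, these two chromosomes differ from $C_\emptyset$ and $C_{\mathrm{all}}$ only at terminals and at the cap.
Each copy of a gate is therefore a cycle of length $k$ in the breakpoint graph, and
\begin{equation}\label{eq:base}
\alpha\,r(\pi)\ge\alpha\,GM(k-1)=GM\,w(\rho).
\end{equation}

\subsection{From seeds to scenarios}

\begin{lemma}\label{lem:upper}
If there is a complete set of $\sigma$ seeds, then
$$d(\pi)\le GM\,w(\rho)+O\big((\delta G+\sigma)M\big).$$
\end{lemma}
\begin{proof}
Follow the order of Lemma~\ref{lem:free}, and consider the step from $z_F$ to $z_{F'}$, where $F'=F\cup\{g\}$.
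Put $V=W(F,g)\times[M]$.
The cycles outside of $V$ are the same in $C_F$ and $C_{F'}$.
Say that these two permutations have $h$ cycles inside $V$ in total.
Their lists of smallest genes then differ by at most $h$ insertions and deletions.
So firing all copies of $g$ in $z_F$ gives a permutation that agrees with $z_{F'}$ at all but $O(h)$ genes.

If $g$ is not free we use $h=O(M)$, and Remark~\ref{rem:repair} makes the step with weight $O(M)$.
This happens at most $6\sigma$ times.

Say that $g$ is free, so that $h\le\beta M$.
While at least $\delta M$ copies of $g$ are unfired, we fire $m$ of them by Lemma~\ref{lem:batch}.
We maintain that the current chromosome is the result of firing a set $S$ of copies in $z_F$, except at the cap and at most $2k^2|S|/m\le\beta M/2$ terminals of $V$.
Inside $V$, the chromosome $z_F$ differs from $C_F$ at no more than $\beta M/2$ genes, all of them terminals.
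So the strands of $C_{F,g,S}$ are intact in the current chromosome, and appear in an order with at most $\beta M$ defects.
By Lemma~\ref{lem:mix}, some $m$ unfired copies form $P_m$.
Their genes lie on different strands, whose terminals serve as the spare genes.
Thus Lemma~\ref{lem:batch} applies, and it preserves the invariant.

The batches weigh at most $M\,w(\rho)+O(M/m)$.
After the last one, the chromosome differs from $z_{F'}$ at $O(\delta M)$ genes, and Remark~\ref{rem:repair} completes the step.
Its total weight is at most $M\,w(\rho)+O(\delta M)$.
\end{proof}

\subsection{From scenarios to seeds}

The waste of a move takes finitely many values, so there is a constant $\eta>0$ such that every move with nonzero waste wastes at least $\eta$.

\begin{lemma}\label{lem:lower}
From a scenario for $\pi$ of weight $GM\,w(\rho)+X$, one can compute a complete set of at most $KX/(\eta M)$ seeds.
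\end{lemma}
\begin{proof}
By \eqref{eq:waste} and \eqref{eq:base}, at most $X/\eta$ moves have nonzero waste.
A copy of a gate is \emph{forced} if the first move that cuts one of its junctions has nonzero waste.
For some index $i$, at most $KX/(\eta M)$ gates of copy $i$ are forced.
We work within this copy, and seed the nodes to which its forced gates belong.

Consider a gate $g$ that is not forced, and the first move that cuts it.
Until then it is a cycle of length $k$.
The move has no waste, so it is a splitting move by an efficient operation, which has at least $k$ cuts.
By Lemma~\ref{lem:split} it resolves $g$, and cuts nothing else.

If $g_j$ precedes $g_{j+1}$ in a word, call the genes strictly between them a \emph{lock} of $g$.
Resolving $g$ joins $g_{j+1}$ to the first gene of the lock.
Unless the junction of some gene of the lock was cut earlier, this closes a circle without the cap, which is impossible.

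Suppose that the set $Y$ of nodes that never become active is not empty.
No gate that belongs to $Y$ is forced.
Let $g$ be the first of these gates to be resolved.
We reach a contradiction by finding a lock of $g$ whose genes all lie in other gates that belong to $Y$.
\begin{itemize}
\item If $g$ is a gate $b$, its lock is $a_3$, from the same arc.
\item If $g$ is a gate $a$ of a \FORK, its lock consists of a gene of the other outgoing arc, and of $u$. The predecessor of the node is in $Y$.
\item If $g$ is the gate $a$ of an \ORN, its lock is $u\,u'$, and both predecessors are in $Y$.
\item If $g$ is the gate $a$ of an \ANDN, its lock is $p_1$.
\item If $g$ is the gate $p$ of an \ANDN, its locks are $y\,u$ and $u'$, and at least one predecessor is in $Y$.\qedhere
\end{itemize}
\end{proof}

\subsection{Completing the proof}

Chleb\'ik and Chleb\'ikov\'a~\cite{CC} proved that, for all large $D$, it is NP-hard to approximate the minimum dominating set in graphs of maximum degree $D$ within $\ln D-O(\ln\ln D)$.
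Isolated vertices can be discarded.

Let $H$ be such a graph, with domination number $\gamma\ge|V(H)|/(D+1)$.
The network of Lemma~\ref{lem:network} has $G\le16D(D+1)\gamma$ gates.
Choose $\delta=1/(16D(D+1))$, so that $\delta G\le\gamma$.
For fixed $D$, the integer $M$ and the permutations $\varphi_j$ are constants, so $\pi$ is built in deterministic polynomial time.
By Lemma~\ref{lem:upper},
$$d(\pi)\le GM\,w(\rho)+\kappa M\gamma\le\big(w(\rho)/\delta+\kappa\big)M\gamma,$$
where $\kappa>0$ depends only on the model.

Put $\varepsilon=\kappa/(w(\rho)/\delta+\kappa)$.
A scenario of weight at most $(1+\varepsilon)d(\pi)$ weighs at most $GM\,w(\rho)+2\kappa M\gamma$.
By Lemmas~\ref{lem:lower} and~\ref{lem:network} it yields a dominating set of size at most $(2\kappa K/\eta)\gamma$.
This ratio does not depend on $D$, so it is NP-hard to attain once $D$ is large enough.
This proves Theorem~\ref{thm:hard}.

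In the third case of Theorem~\ref{thm:main} some operation has rate less than $1$, so the reversal is not efficient, and Theorem~\ref{thm:hard} applies.
The other two cases were proved in Sections~\ref{sec:easy} and~\ref{sec:ties}.

\section{Conclusion}

Unless P${}={}$NP, a model of connected operations has an approximation scheme exactly when no operation lowers the rank more cheaply than the reversal.
In that case the sorting problem reduces to sorting by reversals, with a price on each bad component.

Our classification does not extend to all models with disconnected operations.
Theorem~\ref{thm:hard} allows such operations when they are not efficient, but some hypothesis is needed, since sorting by block interchanges is polynomial~\cite{Chr}.
The inapproximability constants that our proof gives are very close to $1$, and far from the known approximation ratios.
Finally, our results concern polynomial time only, and leave open the gap noted in \cite{Sw} between linear time and $O(n\log n)$ for reversals alone.

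\begin{thebibliography}{99}

\bibitem{AP} M.~A. Alekseyev and P.~A. Pevzner. Multi-break rearrangements and chromosomal evolution. \emph{Theoretical Computer Science} 395, 2008.

\bibitem{AODD} A.~O. Alexandrino, A.~R. Oliveira, U.~Dias, and Z.~Dias. On the complexity of some variations of sorting by transpositions. \emph{Journal of Universal Computer Science} 26, 2020. arXiv:2202.08357.

\bibitem{BO} M.~Bader and E.~Ohlebusch. Sorting by weighted reversals, transpositions, and inverted transpositions. \emph{Journal of Computational Biology} 14, 2007.

\bibitem{BP} V.~Bafna and P.~A. Pevzner. Sorting by transpositions. \emph{SIAM Journal on Discrete Mathematics} 11, 1998.

\bibitem{BMS} A.~Bergeron, J.~Mixtacki, and J.~Stoye. Reversal distance without hurdles and fortresses. In \emph{Combinatorial Pattern Matching}, 2004.

\bibitem{BKS} M.~Blanchette, T.~Kunisawa, and D.~Sankoff. Parametric genome rearrangement. \emph{Gene} 172, 1996.

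\bibitem{BFR} L.~Bulteau, G.~Fertin, and I.~Rusu. Sorting by transpositions is difficult. \emph{SIAM Journal on Discrete Mathematics} 26, 2012.

\bibitem{Ch} N.~Chen. On the approximability of influence in social networks. \emph{SIAM Journal on Discrete Mathematics} 23, 2009.

\bibitem{CC} M.~Chleb\'ik and J.~Chleb\'ikov\'a. Approximation hardness of dominating set problems in bounded degree graphs. \emph{Information and Computation} 206, 2008.

\bibitem{Chr} D.~A. Christie. Sorting permutations by block-interchanges. \emph{Information Processing Letters} 60, 1996.

\bibitem{EH} I.~Elias and T.~Hartman. A 1.375-approximation algorithm for sorting by transpositions. \emph{IEEE/ACM Transactions on Computational Biology and Bioinformatics} 3, 2006.

\bibitem{Er} N.~Eriksen. $(1+\varepsilon)$-approximation of sorting by reversals and transpositions. \emph{Theoretical Computer Science} 289, 2002.

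\bibitem{GPS} Q.-P. Gu, S.~Peng, and H.~Sudborough. A 2-approximation algorithm for genome rearrangements by reversals and transpositions. \emph{Theoretical Computer Science} 210, 1999.

\bibitem{HP} S.~Hannenhalli and P.~A. Pevzner. Transforming cabbage into turnip: polynomial algorithm for sorting signed permutations by reversals. \emph{Journal of the ACM} 46, 1999. Preliminary version in STOC 1995.

\bibitem{HS} T.~Hartman and R.~Sharan. A 1.5-approximation algorithm for sorting by transpositions and transreversals. \emph{Journal of Computer and System Sciences} 70, 2005.

\bibitem{KM} M.~Klazar and A.~Marcus. Extensions of the linear bound in the F\"uredi--Hajnal conjecture. \emph{Advances in Applied Mathematics} 38, 2007.

\bibitem{LX} G.-H. Lin and G.~Xue. Signed genome rearrangement by reversals and transpositions: models and approximations. \emph{Theoretical Computer Science} 259, 2001.

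\bibitem{MT} A.~Marcus and G.~Tardos. Excluded permutation matrices and the Stanley--Wilf conjecture. \emph{Journal of Combinatorial Theory, Series A} 107, 2004.

\bibitem{OBDD} A.~R. Oliveira, K.~L. Brito, U.~Dias, and Z.~Dias. On the complexity of sorting by reversals and transpositions problems. \emph{Journal of Computational Biology} 26, 2019.

\bibitem{ST} A.~H. Sturtevant and C.~C. Tan. The comparative genetics of \emph{Drosophila pseudoobscura} and \emph{D.~melanogaster}. \emph{Journal of Genetics} 34, 1937.

\bibitem{Sw} K.~M. Swenson. A simple and efficient algorithm for sorting signed permutations by reversals. arXiv:2403.20165, 2024.

\end{thebibliography}
\end{document}
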